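\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claimm}{Claim}[theorem]
\newtheorem{oproblem}{Open Problem}
\newcommand{\NP}{{\sf NP}}
\DeclareMathOperator{\cost}{cost}
\newenvironment{inproof}{\noindent\emph{Proof of Claim.}}{\hfill$\diamond$\smallskip}

\title{Clique Cover: Reduced Atoms without Squares and Long Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The {\sc Clique Cover} problem asks how many cliques are needed to cover the vertices of a graph. We prove that it is polynomial-time solvable for $(C_4,P_7)$-free graphs. Equivalently, {\sc Colouring} is polynomial-time solvable for $(2P_2,\overline{P_7})$-free graphs. This was known with~$P_5$ in place of~$P_7$, while for~$P_8$ the problem is \NP-complete. As a consequence, we classify the complexity of {\sc Clique Cover} on $(C_s,P_t)$-free graphs for all~$s$ and~$t$. Our approach is to pass to atoms (graphs with no clique cut-set). A simple reduction rule turns every $(C_4,P_7)$-free graph into a disjoint union of atoms, and we show that each of these atoms has clique-width at most~$2$ once a bounded number of cliques is deleted.
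\end{abstract}

\section{Introduction}\label{s-intro}

A problem that is hard in general may become easy when some induced subgraphs are forbidden. For {\sc Colouring}, Kr\'al', Kratochv\'il, Tuza and Woeginger~\cite{KKTW01} determined exactly when this happens if one graph is forbidden, and they began the classification for $(H_1,H_2)$-free graphs. That classification remains incomplete; see the survey~\cite{GJPS17}.

One way of obtaining algorithms is to bound the clique-width of the class. Dabrowski, Masa\v{r}\'ik, Novotn\'a, Paulusma and Rz\k{a}\.zewski~\cite{DMNPR20} developed a more flexible approach, which goes back to Gaspers, Huang and Paulusma~\cite{GHP19}. By a result of Tarjan~\cite{Ta85}, several problems only need to be solved on the {\em atoms} of a class, and the atoms may be far simpler than the class itself. In~\cite{DMNPR20} this is shown by turning each atom into a very simple graph with a bounded number of operations.

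\medskip
\noindent
{\bf Our Focus.} We apply this idea to {\sc Clique Cover}, which is not considered in~\cite{DMNPR20} and is not among the problems covered by Tarjan's method. The input is a graph~$G$ and an integer~$k$, and the question is whether $V(G)$ is the union of at most~$k$ cliques. This is {\sc Colouring} for the complement of~$G$. As $\overline{C_4}=2P_2$, the following two questions are the same.

\medskip
\noindent
\emph{For which~$t$ is {\sc Clique Cover} polynomial-time solvable on $(C_4,P_t)$-free graphs? For which~$t$ is {\sc Colouring} polynomial-time solvable on $(2P_2,\overline{P_t})$-free graphs?}

\medskip
\noindent
{\bf Known Results.} Ho\`ang and Lazzarato~\cite{HL15} gave a polynomial-time algorithm for colouring $(P_5,\overline{P_5})$-free graphs, which covers $t\leq 5$. Dabrowski and Paulusma~\cite{DP18} proved \NP-completeness for $t\geq 8$. They also listed the graphs~$H$ for which the complexity of {\sc Colouring} on $(2P_2,H)$-free graphs was open, and their list includes~$\overline{P_6}$ and~$\overline{P_7}$. To our knowledge, neither case has been resolved since. Cameron and Ho\`ang~\cite{CH17} solved {\sc Clique Cover} on $(\mbox{bull},C_4)$-free graphs.

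For {\sc Colouring} on $(C_4,P_t)$-free graphs, which is a different problem, Gaspers et al.~\cite{GHP19} gave an algorithm for $t\leq 6$ and proved hardness for $t\geq 9$. Their algorithm rests on the fact that $(C_4,P_6)$-free atoms have clique-width at most~$18$.

\medskip
\noindent
{\bf Our Results.} We settle both remaining values of~$t$.

\begin{theorem}\label{t-main}
{\sc Clique Cover} is polynomial-time solvable for $(C_4,P_7)$-free graphs. Equivalently, {\sc Colouring} is polynomial-time solvable for $(2P_2,\overline{P_7})$-free graphs.
\end{theorem}

\noindent
The theorem also applies to every induced subgraph of~$P_7$, such as $P_6$, $P_1+P_5$, $P_2+P_4$ and~$2P_3$. It is the missing part of the following dichotomy.

\begin{theorem}\label{t-dichotomy}
Let $s\geq 3$ and $t\geq 1$. {\sc Clique Cover} on $(C_s,P_t)$-free graphs is polynomial-time solvable if $s=3$, if $t\leq 4$, or if $s=4$ and $t\leq 7$. In all other cases it is \NP-complete.
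\end{theorem}

A graph is {\em reduced} if it has no two distinct vertices $u,v$ with $N[u]\subseteq N[v]$. It is well known that such a vertex~$v$ can be deleted when solving {\sc Clique Cover}; see, for example,~\cite{CH17}. For us this rule takes the place of Tarjan's decomposition.

\begin{theorem}\label{t-structure}
There is a constant~$c$ such that every connected reduced $(C_4,P_7)$-free graph is an atom and has at most~$c$ cliques whose deletion leaves a disjoint union of complete graphs.
\end{theorem}

\noindent
Together with~\cite{GHP19}, the first assertion already settles the case $t=6$. For $t=7$ the reduced atoms have unbounded clique-width, which is why we delete cliques where~\cite{DMNPR20} deletes single vertices. Deleting a clique does not preserve boundedness of clique-width, so we need a separate algorithm to put the deleted cliques back.

We prove Theorem~\ref{t-structure} in Section~\ref{s-structure} and give this algorithm in Section~\ref{s-anchored}. Theorems~\ref{t-main} and~\ref{t-dichotomy} are proved in Section~\ref{s-proofs}, and Section~\ref{s-con} contains open problems.

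\section{Preliminaries}\label{s-pre}

\subsection{General Graph Terminology}

We write $N(v)$ for the set of neighbours of~$v$ and put $N[v]=N(v)\cup\{v\}$. The subgraph of~$G$ induced by~$S$ is $G[S]$, and $G\setminus S=G[V(G)\setminus S]$. The path and the cycle on~$t$ vertices are~$P_t$ and~$C_t$, and $rH$ is the disjoint union of~$r$ copies of~$H$. When we say that $G[v_1,\ldots,v_7]$ is a~$P_7$, the vertices are listed in the order of the path. A graph is {\em $(H_1,H_2)$-free} if neither~$H_1$ nor~$H_2$ is an induced subgraph of it. A {\em cluster graph} is a disjoint union of complete graphs, that is, a $P_3$-free graph. Cluster graphs have clique-width at most~$2$.

Two disjoint vertex sets are {\em complete} to each other if all edges between them are present, and {\em anti-complete} if none is. A vertex outside a set~$R$ is {\em mixed} on~$R$ if it has both a neighbour and a non-neighbour in~$R$. A {\em clique cut-set} of~$G$ is a clique~$K$ such that $G\setminus K$ is disconnected. We write $\alpha(G)$ for the size of a largest independent set and $\theta(G)$ for the least number of cliques that cover~$V(G)$.

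\subsection{Square-Free and Reduced Graphs}

The following facts hold in every $C_4$-free graph~$G$. The first two are immediate.

\begin{description}
\item[Fact 1.] The common neighbours of two non-adjacent vertices form a clique.
\item[Fact 2.] If $X$ and~$Y$ are disjoint cliques, then the sets $N(x)\cap Y$, $x\in X$, are linearly ordered by inclusion.
\item[Fact 3.] $G$ has $O(|V(G)|^2)$ maximal cliques~\cite{Fa89}, and they can be listed in polynomial time~\cite{TIAS77}.
\item[Fact 4.] $\theta(G)\leq\binom{\alpha(G)+1}{2}$~\cite{Wa80}.
\end{description}

If $u\neq v$ and $N[u]\subseteq N[v]$, then $\theta(G\setminus\{v\})=\theta(G)$, because~$v$ can be added to any clique containing~$u$. In a reduced graph, for every edge~$uv$ the vertex~$u$ has a neighbour outside~$N[v]$.

\begin{lemma}\label{l-extend}
If $u,v,w$ is an induced path in a reduced $C_4$-free graph, then there is a vertex~$x$ such that $u,v,w,x$ is an induced path.
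\end{lemma}
\begin{proof}
Take $x\in N(w)\setminus N[v]$. By Fact~1, $x$ is not adjacent to~$u$.
\end{proof}

\subsection{Ramsey Arguments}

Several of our proofs bound the size~$n$ of an indexed configuration by a constant. We then suppose that~$n$ can be arbitrarily large, and say that {\em many} indices have a property if their number tends to infinity with~$n$. We discard indices a bounded number of times, always keeping many, and renumber the rest.

Consider a bounded list of relations between indices, such as ``$v_i$ is adjacent to~$w_j$'' or ``$v_i$ has a neighbour in~$R_j$''. By Ramsey's Theorem we can make the configuration {\em homogeneous}: whether a relation holds for $(i,j)$ then depends only on whether $i<j$, $i=j$ or $i>j$. So each relation either fails for all $i\neq j$, or holds for one~$i$ (the first or the last) and all $j\neq i$.

\section{The Proof of Theorem~\ref{t-structure}}\label{s-structure}

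We first show that our graphs are atoms. We then show that they contain only boundedly many pairwise anti-complete copies of~$P_3$. Finally, we meet all copies of~$P_3$ with boundedly many cliques.

\begin{lemma}\label{l-atom}
Every connected reduced $(C_4,P_7)$-free graph~$G$ is an atom.
\end{lemma}
\begin{proof}
Suppose that~$K$ is a minimal clique cut-set, and let $v\in K$. Let~$C$ be a component of $G\setminus K$. By minimality, $v$ has a neighbour in~$C$. It is not complete to~$C$, as otherwise $N[u]\subseteq N[v]$ for all $u\in C$. Hence there is an induced path $v,a,b$ with $a,b\in C$. Lemma~\ref{l-extend} extends it by a vertex that is not adjacent to~$v$, and so lies in~$C$. Doing this in two components gives an induced~$P_7$.
\end{proof}

By Lemma~\ref{l-atom} and~\cite{GHP19}, reduced $(C_4,P_6)$-free graphs have bounded clique-width. So do their complements~\cite{KLM09}, which can therefore be coloured in polynomial time~\cite{KR03,OS06}. This settles the case $t=6$.

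The same argument fails for $t=7$, as the following variant of a construction in~\cite{DMNPR20} shows. Subdivide every edge of a wall once and make the new vertices into a clique. Add two adjacent vertices, one complete to each bipartition class of the wall. It is readily checked that the result is connected, reduced and $(C_4,P_7)$-free. Deleting two vertices and complementing one clique gives back the subdivided wall, so these graphs have unbounded clique-width~\cite{KLM09,LR06}.

\begin{lemma}\label{l-packing}
There is a constant~$\sigma$ such that every connected reduced $(C_4,P_7)$-free graph~$G$ is $\sigma P_3$-free.
\end{lemma}
\begin{proof}
A {\em packing} is a family of pairwise disjoint and pairwise anti-complete vertex sets $R_1,\ldots,R_n$, each of which induces a connected graph that is not complete. We bound the size of a packing. A vertex with neighbours in two members lies in no member. A vertex~$u\notin R_i$ has a {\em tail} in~$R_i$ if it is the first vertex of an induced~$P_4$ whose other vertices lie in~$R_i$. As~$G$ is $P_7$-free, each vertex has a tail in at most one member.

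\begin{claimm}\label{c-mixed}
A vertex is mixed on only boundedly many members of a packing.
\end{claimm}
\begin{inproof}
Suppose that~$u$ is mixed on many members. We may assume that it has a tail in none of them. Choose induced paths $u,d_i,e_i$ with $d_i,e_i\in R_i$, and extend them by vertices~$f_i$ using Lemma~\ref{l-extend}. Make the configuration homogeneous. By Fact~1, each~$f_i$ is adjacent to at most one~$d_j$, and hence to none.

Suppose that $f_i$ is non-adjacent to~$e_j$ whenever $i\neq j$. Then $G[f_1,e_1,d_1,u,d_2,e_2,f_2]$ is a~$P_7$ if $f_1$ and~$f_2$ are non-adjacent, and $G[e_2,f_2,f_1,e_1,d_1,u,d_3]$ is a~$P_7$ if they are adjacent. So we may assume that some vertex~$f$ is adjacent to every~$e_i$, to no~$d_i$, and not to~$u$. After discarding two members, $f$ has no tail in any member and, by Fact~1, no member contains a common neighbour of~$u$ and~$f$.

As there are no tails, each vertex of $R_1\setminus N(u)$ has a neighbour in $R_1\cap N(u)$, and the same holds for~$f$. If $v\in R_1$ is adjacent to neither~$u$ nor~$f$, let $p\in R_1\cap N(u)$ be a neighbour of~$v$. Then $G[v,p,u,d_2,e_2,f,e_3]$ is a~$P_7$. Hence every vertex of~$R_1$ is adjacent to exactly one of~$u$ and~$f$.

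Let $x,y,z$ be an induced path in~$R_1$. By symmetry, assume that~$y$ is adjacent to~$u$. By Fact~1, $f$ is not adjacent to both~$x$ and~$z$. If it is adjacent to exactly one of them, then it has a tail. So $x,z\in N(u)$. Let $w\in R_1\cap N(f)$ be a neighbour of~$y$. By Fact~1, $w$ is non-adjacent to one of~$x$ and~$z$, say~$x$. Now $f,w,y,x$ is a tail, a contradiction.
\end{inproof}

\begin{claimm}\label{c-complete}
A vertex is complete to only boundedly many members of a packing.
\end{claimm}
\begin{inproof}
Suppose that~$u$ is complete to many members. We may assume that each~$R_i$ is an induced path $a_i,b_i,c_i$.

We start with an observation. Let~$v$ be any vertex that is complete to many members, and for each of these choose a vertex in $N(c_i)\setminus N[v]$. By Fact~1, the chosen vertex is non-adjacent to~$a_i$ and anti-complete to every other member to which~$v$ is complete. If many of the chosen vertices are pairwise non-adjacent, then adding them to their members contradicts Claim~\ref{c-mixed}. So many of them form a clique.

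Applying this with $v=u$, we obtain a clique of vertices $y_i\in N(c_i)\setminus N[u]$. By Lemma~\ref{l-extend}, there are induced paths $c_i,b_i,a_i,z_i$. Make the configuration homogeneous.

First suppose that~$z_i$ has no neighbour in~$R_j$ whenever $i\neq j$. The~$z_i$ are pairwise non-adjacent, since otherwise there is an induced~$P_8$. So the sets $R_i\cup\{z_i\}$ form a packing, and by Claim~\ref{c-mixed}, $u$ is adjacent to every~$z_i$. As~$z_i$ and~$c_j$ are non-adjacent neighbours of~$u$, Fact~1 shows that~$z_i$ is non-adjacent to~$y_j$ for all $i,j$. A shortest path from~$z_1$ to~$z_2$ in $G[R_1\cup R_2\cup\{y_1,y_2,z_1,z_2\}]$ now has at least eight vertices, a contradiction.

Hence one of the~$z_i$, say $z=z_0$, has neighbours in many other members. By Claim~\ref{c-mixed}, we may assume that~$z$ is complete to~$R_i$ for all $i\geq1$. If~$z$ is non-adjacent to two of the corresponding vertices~$y_i$, say $y_1$ and~$y_2$, then $G[c_0,b_0,a_0,z,c_1,y_1,y_2]$ is a~$P_7$. So we may assume that~$z$ is adjacent to~$y_i$ for all $i\geq 1$.

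Applying the observation with $v=z$, we obtain a clique of vertices $y'_i\in N(c_i)\setminus N[z]$. For $i\neq j$, the vertices~$c_i$ and~$y_j$ are non-adjacent neighbours of~$z$, so~$y_i'$ is non-adjacent to~$y_j$. As~$G$ is $C_4$-free, $y_i$ is adjacent to~$y_i'$ for at most one~$i$, and we discard this index. Now $G[c_2,y_2,y_1,c_1,y_1',y_3',c_3]$ is a~$P_7$, a contradiction.
\end{inproof}

\medskip
\noindent
Suppose that there is a packing with many members. The two claims and homogeneity imply the following.
\begin{quote}
$(\dagger)$ If for each~$i$ we choose a vertex~$v_i$ with a neighbour in~$R_i$, then we may assume that~$v_i$ has no neighbour in~$R_j$ for $j\neq i$.
\end{quote}

Fix a vertex~$r$. As~$G$ has diameter at most~$5$, we may assume that all members have the same distance $\delta\in\{1,\ldots,5\}$ from~$r$. Choose a vertex~$k_i$ at distance $\delta-1$ from~$r$ with a neighbour in~$R_i$, and apply~$(\dagger)$. In particular, the~$k_i$ are distinct and $\delta\geq2$. If many of them are pairwise non-adjacent, then we add them to their members, which decreases~$\delta$, and repeat. We end with a packing and a clique of vertices~$k_i$ outside it such that~$k_i$ has a neighbour in~$R_j$ if and only if $i=j$.

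Next we arrange that~$k_i$ is mixed on~$R_i$. Suppose that~$k_i$ is complete to~$R_i$ for many~$i$. Take non-adjacent $a_i,c_i\in R_i$ and a vertex $y_i\in N(c_i)\setminus N[k_i]$. By Fact~1, $y_i$ is non-adjacent to~$a_i$ and to every~$k_j$. Apply~$(\dagger)$ to the~$y_i$. If many of them form a clique, we use them in place of the~$k_i$. Otherwise many are pairwise non-adjacent, and we add them to their members.

So there are induced paths $k_i,d_i,e_i$ with $d_i,e_i\in R_i$. Extend them by vertices~$z_i$ using Lemma~\ref{l-extend}, and apply~$(\dagger)$ to the~$z_i$. For $i\neq j$, the graph $G[z_i,e_i,d_i,k_i,k_j,d_j,e_j]$ is not a~$P_7$, so~$z_i$ is adjacent to~$k_j$. As $G[z_1,k_2,k_1,z_2]$ is not a~$C_4$, the vertices~$z_1$ and~$z_2$ are non-adjacent. Hence $G[d_1,e_1,z_1,k_3,z_2,e_2,d_2]$ is a~$P_7$. This contradiction completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-structure}]
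Let~$G$ be a connected reduced $(C_4,P_7)$-free graph. By Lemmas~\ref{l-atom} and~\ref{l-packing}, it is a $\sigma P_3$-free atom. Call a vertex {\em heavy} if its neighbourhood contains an independent set of size~$3\sigma$.

Suppose that $v_1,\ldots,v_\sigma$ are pairwise non-adjacent heavy vertices, with corresponding independent sets $I_1,\ldots,I_\sigma$. For $j=1,\ldots,\sigma$ in turn, choose two vertices of~$I_j$ that are non-adjacent to all~$v_i$ with $i\neq j$ and to all vertices chosen earlier. This is possible: each of these at most $3(\sigma-1)$ vertices is non-adjacent to~$v_j$, so by Fact~1 it has at most one neighbour in~$I_j$. We obtain an induced~$\sigma P_3$. So there are no~$\sigma$ pairwise non-adjacent heavy vertices.

Take a maximal packing of induced copies of~$P_3$ that contain no heavy vertex. It has fewer than~$3\sigma$ vertices. Let~$W$ consist of the closed neighbourhoods of these vertices, together with all heavy vertices. Then $G\setminus W$ is $P_3$-free and $\alpha(G[W])\leq 9\sigma^2+\sigma$. By Fact~4, $W$ is a union of boundedly many cliques.
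\end{proof}

\section{Anchored Covers}\label{s-anchored}

Fix an integer $c\geq1$. All constants in this section depend only on~$c$. An {\em instance} is a $(C_4,P_7)$-free graph~$H$ with a set $U\subseteq V(H)$, partitioned into at most~$c$ cliques, such that $H\setminus U$ is a cluster graph. The components of $H\setminus U$ are the {\em anchors}. The {\em link} $L(C)$ of an anchor~$C$ is the set of vertices of~$U$ that are complete to~$C$. The {\em options} of~$C$ are the maximal cliques of $H[L(C)]$; if $L(C)=\emptyset$, the only option is~$\emptyset$. A {\em solution} assigns to each anchor~$C$ an option~$Q_C$ so that these options cover~$U$. Our goal is the following.

\begin{lemma}\label{l-anchored}
For fixed~$c$, we can decide in polynomial time whether an instance has a solution.
\end{lemma}

The proof has two stages. We first show that guessing boundedly many options turns~$H[U]$ into a cluster graph (Lemma~\ref{l-stage1}). We then show that, once all forced choices have been made, boundedly many options cover a whole component of~$H[U]$ (Lemma~\ref{l-stage2}).

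A vertex $u\in U$ is {\em free} if, for some anchor~$C$, it lies in~$L(C)$ and is adjacent to all other vertices of~$L(C)$. It then lies in every option of~$C$, so deleting it does not change the answer. Given a solution, the {\em cost} of a set $X\subseteq U$ is the least number of anchors whose assigned options cover~$X$.

A {\em spider} consists of {\em legs} $(k_i,d_i)$, $1\leq i\leq m$, and a {\em hub} $q\in U$ such that:
\begin{itemize}
\item the~$k_i$ are distinct and form a clique in $U\setminus\{q\}$, called the {\em body};
\item the~$d_i$ lie in distinct anchors~$C_i$, and $k_i\in L(C_i)$;
\item $k_i$ is non-adjacent to~$d_j$ for $i\neq j$; and
\item $q$ is adjacent to every~$d_i$ and to no~$k_i$.
\end{itemize}

\begin{lemma}\label{l-spider}
For every~$m$ there is an~$r$ such that the following holds. Given a solution of an instance without free vertices, every clique $X\subseteq U$ of cost at least~$r$ contains the body of a spider with~$m$ legs.
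\end{lemma}
\begin{proof}
Let $C_1,\ldots,C_n$ be a minimal family of anchors whose options cover~$X$, where~$n$ is large. Choose $k_i\in X\cap Q_{C_i}$ that lies in none of the other options of the family. The set $C_i\cup Q_{C_i}$ is a maximal clique of~$H$, so every~$k_j$ with $j\neq i$ has a non-neighbour in it. By Fact~2, it contains a vertex~$d_i$ that is non-adjacent to all these~$k_j$. This vertex is adjacent to~$k_i$. As~$H$ is $C_4$-free, the~$d_i$ are pairwise non-adjacent. So at most~$c$ of them lie in~$U$, and we may assume that $d_i\in C_i$ for all~$i$.

As~$k_i$ is not free, it has a non-neighbour $t_i\in L(C_i)$. By Fact~1, $t_i$ is non-adjacent to every~$k_j$. We may assume that all~$t_i$ lie in one of the~$c$ cliques and that the configuration is homogeneous. If~$t_i$ is non-adjacent to~$d_j$ whenever $i\neq j$, then $H[d_2,k_2,k_1,d_1,t_1,t_3,d_3]$ is a~$P_7$. Hence some~$t_i$ is adjacent to many~$d_j$, and we take it as the hub.
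\end{proof}

\begin{lemma}\label{l-universal}
In an instance without free vertices, a vertex $u\in U$ is complete to only boundedly many legs of any spider.
\end{lemma}
\begin{proof}
Suppose that~$u$ is complete to many legs, and keep only these. For each~$i$, choose a non-neighbour~$p_i$ of~$u$ as follows. If $u\in L(C_i)$, take $p_i\in L(C_i)$, using that~$u$ is not free. Otherwise take $p_i\in C_i$. In both cases~$p_i$ is adjacent to~$d_i$. By Fact~1, it is non-adjacent to~$d_j$ and~$k_j$ for $j\neq i$.

If many~$p_i$ lie in~$U$, then we may assume that they form a clique. As~$H$ is $C_4$-free, $p_i$ is adjacent to~$k_i$ for at most one~$i$, which we discard. Then $H[d_2,k_2,k_1,d_1,p_1,p_3,d_3]$ is a~$P_7$.

So we may assume that $p_i\in C_i$ for all~$i$, and thus that~$p_i$ is adjacent to~$k_i$. By Fact~1, the hub~$q$ is adjacent to~$u$. It is non-adjacent to~$p_i$, since otherwise $H[q,p_i,k_i,u]$ is a~$C_4$. Then $H[p_2,k_2,k_1,d_1,q,d_3,p_3]$ is a~$P_7$.
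\end{proof}

\begin{lemma}\label{l-bridge}
There is a constant~$\rho$ such that, given a solution of an instance without free vertices, no vertex of~$U$ is complete to two anti-complete cliques $X,X'\subseteq U$ that both have cost at least~$\rho$.
\end{lemma}
\begin{proof}
Suppose that~$v$ is such a vertex. By Lemma~\ref{l-spider}, $X$ and~$X'$ contain the bodies of spiders with many legs $(k_i,d_i)$ and $(k'_i,d'_i)$ and with hubs~$q$ and~$q'$. We may assume that the two spiders use different anchors. By Lemma~\ref{l-universal}, we may also assume that none of $v,q,q'$ is complete to a leg of either spider. In particular, $v$ is non-adjacent to every~$d_i$.

The vertex~$k_i$ is a common neighbour of~$v$ and~$d_i$. So by Fact~1, $v$ is non-adjacent to~$q$, and~$d_i$ is anti-complete to~$X'$. Symmetric statements hold for the second spider.

For each~$j$, the graph $H[d_2,q,d_1,k_1,v,k'_j,d'_j]$ is not a~$P_7$, so~$q$ is adjacent to exactly one of~$k_j'$ and~$d_j'$. If it is adjacent to two of the~$d_j'$, say $d_1'$ and~$d_2'$, then $H[k_2,k_1,d_1,q,d_1',k_1',k_2']$ is a~$P_7$. So we may assume that~$q$ is adjacent to every~$k_j'$ and to no~$d_j'$. Likewise, $q'$ is adjacent to every~$k_j$ and to no~$d_j$.

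As $H[q,d_1,k_1,q']$ is not a~$C_4$, the two hubs are non-adjacent. Now $H[d_2',q',k_1,v,k_1',q,d_2]$ is a~$P_7$, a contradiction.
\end{proof}

\begin{lemma}\label{l-stage1}
There is a constant~$r_1$ such that, given a solution of an instance without free vertices, there is a set $Z\subseteq U$ of cost at most~$r_1$ for which $H[U\setminus Z]$ is a cluster graph.
\end{lemma}
\begin{proof}
Let $W_1,\ldots,W_c$ be the cliques that partition~$U$, and consider a pair $a<b$. Using Fact~2, order~$W_a$ by increasing neighbourhood in~$W_b$, and order~$W_b$ by increasing neighbourhood in~$W_a$. Adding a vertex to a set increases its cost by at most~$1$. Remove from~$W_a$ an initial segment~$S_1$ of cost~$\rho$, and then an initial segment~$S_2$ of the rest of cost~$\rho$. Remove from~$W_b$ an initial segment~$S$ of cost~$\rho$, and then a final segment~$T$ of the rest of cost~$\rho$. Whenever what is left has cost less than~$\rho$, remove all of it instead. The removed vertices have cost at most~$4\rho$.

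We claim that the remainders of~$W_a$ and~$W_b$ are complete or anti-complete to each other. Suppose not. A non-edge between the remainders shows that $S_1\cup S_2$ is anti-complete to~$S$. An edge between them gives a vertex $x\in W_a\setminus(S_1\cup S_2)$ that is complete to~$T$. If~$T$ is anti-complete to~$S_1$, then $x$, $S_1$ and~$T$ contradict Lemma~\ref{l-bridge}. Otherwise some $z\in T$ has a neighbour in~$S_1$, and so is complete to~$S_2$. Then $z$, $S_2$ and~$S$ contradict Lemma~\ref{l-bridge}.

Do this for every pair, each time starting from the original cliques, and put all removed vertices into~$Z$. Then add to~$Z$ each set $W_a\setminus Z$ that has cost less than~$\rho$. We have $\cost(Z)\leq 4\rho c^2+\rho c$. The non-empty sets $W_a\setminus Z$ have cost at least~$\rho$ and are pairwise complete or anti-complete. So an induced~$P_3$ in $H[U\setminus Z]$ would meet three of these sets, and its middle vertex would contradict Lemma~\ref{l-bridge}.
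\end{proof}

If $H[U]$ is a cluster graph, then the options of an anchor with non-empty link are the non-empty intersections of its link with the components of~$H[U]$.

\begin{lemma}\label{l-stage2}
There is a constant~$r_2$ with the following property. Suppose that $H[U]$ is a non-empty cluster graph, that every anchor has at least two options, and that every vertex of~$U$ lies in the links of at least two anchors. Then, for every solution, some component of~$H[U]$ has cost at most~$r_2$.
\end{lemma}
\begin{proof}
Let $A_1,\ldots,A_g$ be the components of~$H[U]$, where $g\leq c$, and suppose that they all have large cost. There are no free vertices. So by Lemma~\ref{l-spider}, each~$A_a$ contains the body of a spider with many legs $(k^a_i,d^a_i)$ and with hub~$q^a$. We may assume that different spiders use different anchors. Define~$\pi$ by $q^a\in A_{\pi(a)}$, and note that $\pi(a)\neq a$. Fact~1 gives two properties that we use throughout.
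\begin{enumerate}
\item[(1)] Two vertices in different anchors have common neighbours in at most one component of~$H[U]$.
\item[(2)] A vertex of $U\setminus A_{\pi(a)}$ is adjacent to at most one of the vertices~$d_i^a$.
\end{enumerate}

\begin{claimm}\label{c-long}
Let $y\notin U$ have a neighbour $t\in A_{\pi(a)}$. Let $i\neq j$ be such that the anchor of~$y$ contains neither~$d_i^a$ nor~$d_j^a$, and put $S=\{t,q^a,k_i^a,d_i^a,k_j^a,d_j^a\}$. Then there is no induced path $y,y',y''$ such that $\{y',y''\}$ is disjoint from and anti-complete to~$S$.
\end{claimm}
\begin{inproof}
It suffices to find an induced~$P_5$ in $H[S\cup\{y\}]$ that starts at~$y$. If~$y$ is adjacent to~$k_i^a$, then it is non-adjacent to~$q^a$ by~(1), and we take $y,k_i^a,d_i^a,q^a,d_j^a$. The case where~$y$ is adjacent to~$k_j^a$ is the same. Otherwise, take a shortest path from~$y$ to~$d_i^a$ in $H[y,t,q^a,d_i^a]$ and append~$k_i^a$ and~$k_j^a$. This is an induced path on at least five vertices.
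\end{inproof}

\begin{claimm}\label{c-pair}
$\pi(\pi(a))=a$ for every~$a$.
\end{claimm}
\begin{inproof}
Let $b=\pi(a)$ and suppose that $\pi(b)\neq a$. By~(2), we can choose $i\neq j$ such that~$q^b$ is non-adjacent to~$d_i^a$ and~$d_j^a$. We can then choose~$\ell$ such that~$d_\ell^b$ is non-adjacent to $q^a$, $k_i^a$ and~$k_j^a$. Let $\ell'\neq\ell$. The path $d^b_{\ell'},q^b,d^b_\ell$ contradicts Claim~\ref{c-long} with $t=k^b_{\ell'}$.
\end{inproof}

\medskip
\noindent
Fix~$a$, let $b=\pi(a)$, and put $A=A_a$ and $B=A_b$.

\begin{claimm}\label{c-two}
An anchor with an option in $A\cup B$ has one option in~$A$, one option in~$B$, and no other option.
\end{claimm}
\begin{inproof}
Every anchor has at least two options. So if the claim fails then, by symmetry, we may assume that some link~$L(C)$ contains vertices $t\in B$ and $s\in A_e$ with $e\notin\{a,b\}$. By Claim~\ref{c-pair}, $\pi(e)\notin\{a,b\}$. Choose $i\neq j$ and~$\ell$ such that:
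\begin{itemize}
\item none of $d_i^a,d_j^a,d_\ell^e$ lies in~$C$;
\item $\{s,k_\ell^e\}$ is anti-complete to $\{d_i^a,d_j^a\}$; and
\item $d_\ell^e$ is anti-complete to $\{t,q^a,k_i^a,k_j^a\}$.
\end{itemize}
This is possible because, by~(2), these conditions exclude only an $O(1/m)$ fraction of the triples $(i,j,\ell)$ if all spiders have~$m$ legs. Let $y\in C$. If~$y$ is adjacent to~$k_\ell^e$, then the path $y,k_\ell^e,d_\ell^e$ contradicts Claim~\ref{c-long}. Otherwise the path $y,s,k_\ell^e$ does.
\end{inproof}

\medskip
\noindent
From now on we use only two spiders. The one with body in~$A$ has legs $(k_i,d_i)$ and hub $q\in B$. The one with body in~$B$ has legs $(w_j,x_j)$ and hub $h\in A$. By~(2), we may assume that~$h$ is adjacent to no~$d_i$ and that~$q$ is adjacent to no~$x_j$. For no pair $(i,j)$ are both $k_ix_j$ and~$w_jd_i$ edges, as this would give a~$C_4$. By the bipartite Ramsey Theorem and symmetry, we may therefore assume that no~$k_i$ is adjacent to any~$x_j$.

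Let~$X$ consist of any three of the~$x_j$, and let~$D$ consist of three of the~$d_i$, to be chosen in the next claim. A vertex of~$A$ is {\em low} if it is anti-complete to~$X$, and a vertex of~$B$ is {\em low} if it is anti-complete to~$D$. So every~$k_i$ is low, while~$h$ and~$q$ are not. An anchor is {\em low} if its link contains a low vertex of~$A$ and a low vertex of~$B$. A low anchor contains no vertex of $D\cup X$. A vertex of a low anchor is a {\em column} if it is non-adjacent to~$q$, and a {\em row} if it is non-adjacent to~$h$.

\begin{claimm}\label{c-start}
We can choose~$D$ so that there is a column.
\end{claimm}
\begin{inproof}
For each~$i$, let~$C_i'$ be an anchor that has~$k_i$ in its link and does not contain~$d_i$. It contains no other~$d_j$ either, as~$k_i$ is non-adjacent to~$d_j$. Let $z_i\in C_i'$ and, using Claim~\ref{c-two}, let $t_i\in L(C_i')\cap B$. By~(1), $z_i$ and~$d_i$ have no common neighbour in~$B$. In particular, $z_i$ is non-adjacent to~$q$, and~$t_i$ is non-adjacent to~$d_i$. If some~$t_i$ has three non-neighbours among the~$d_j$, then we take these as~$D$, and~$z_i$ is a column.

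Otherwise there are three indices, say $1,2,3$, such that~$t_i$ is adjacent to~$d_j$ for all distinct $i,j\in\{1,2,3\}$. For such $i,j$, the vertex~$z_i$ is non-adjacent to~$t_j$, which is a neighbour of~$d_i$. It is also non-adjacent to~$k_j$, by~(1) applied to~$z_i$ and~$d_j$. Hence $C_1',C_2',C_3'$ are distinct and $H[z_2,k_2,k_1,z_1,t_1,t_3,z_3]$ is a~$P_7$, a contradiction.
\end{inproof}

\begin{claimm}\label{c-high}
Every column is adjacent to all vertices of~$A$ that are not low. Every row is adjacent to all vertices of~$B$ that are not low.
\end{claimm}
\begin{inproof}
Let~$z$ be a column, and let $u\in A$ and $t\in B$ be low vertices in the link of its anchor. Suppose that $s\in A\setminus N(z)$ has a neighbour $x\in X\setminus N(t)$. By~(2), some $d\in D$ is non-adjacent to both~$s$ and~$u$. Then $H[x,s,u,z,t,q,d]$ is a~$P_7$. So~$z$ is adjacent to every vertex of~$A$ with a neighbour in $X\setminus N(t)$.

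By~(2), $X\setminus N(t)$ is not empty, so~$z$ is adjacent to~$h$. Now~(1) shows that~$t$ has no neighbour in~$X$ at all, and the first statement follows. The second is symmetric.
\end{inproof}

\medskip
\noindent
Choose a column~$z$ with as many neighbours in~$A$ as possible. Let~$C$ be its anchor and let $t\in L(C)\cap B$ be low. We find a better column in two steps, using Claim~\ref{c-two} in each.

Let $C'\neq C$ be an anchor with $t\in L(C')$, and let $y\in C'$ and $s\in L(C')\cap A$. By~(1), $y$ and~$z$ have no common neighbour in~$A$. So~$s$ is non-adjacent to~$z$ and, by Claim~\ref{c-high}, $s$ is low and~$y$ is non-adjacent to~$h$. Hence~$y$ is a row.

Let $C''\neq C'$ be an anchor with $s\in L(C'')$, and let $z'\in C''$ and $t'\in L(C'')\cap B$. By~(1), $z'$ and~$y$ have no common neighbour in~$B$. So by Claim~\ref{c-high}, $t'$ is low and~$z'$ is non-adjacent to~$q$. Hence~$z'$ is a column.

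The vertex~$s$ is adjacent to~$z'$ but not to~$z$. Thus $C''\neq C$ and, by the choice of~$z$, some $u\in A$ is adjacent to~$z$ but not to~$z'$. By Claim~\ref{c-high}, $u$ is low. Let $x_j\in X$. The vertices $z$, $z'$ and~$x_j$ lie in three different anchors and are all adjacent to~$h$, so no two of them have a common neighbour in~$B$. Therefore $H[x_j,w_j,t,z,u,s,z']$ is a~$P_7$. This contradiction completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l-anchored}]
To {\em commit} an anchor~$C$ to an option~$Q$ is to delete $C\cup Q$ from~$H$. If the resulting instance has a solution, then so does the original one. The converse holds whenever some solution assigns~$Q$ to~$C$. By Fact~3, all options can be listed in polynomial time.

First delete free vertices one at a time until there are none. Then branch over all ways of committing at most~$r_1$ anchors so that what remains of~$H[U]$ is a cluster graph. By Lemma~\ref{l-stage1}, the instance has a solution if and only if one of these polynomially many branches does.

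Now let $H[U]$ be a cluster graph. Apply the following rules for as long as possible.
\begin{itemize}
\item If $U=\emptyset$, accept. If a vertex of~$U$ lies in no link, reject.
\item If an anchor has only one option, commit it to that option.
\item If $u\in U$ lies in the link of exactly one anchor, commit this anchor to its unique option containing~$u$.
\end{itemize}
These rules preserve the answer and do not increase the number of components of~$H[U]$. When none applies, the hypotheses of Lemma~\ref{l-stage2} hold. We then branch over all ways of committing at most~$r_2$ anchors so that a whole component of~$H[U]$ is deleted, and recurse. By Lemma~\ref{l-stage2}, this is correct. The recursion has depth at most~$c$, so the running time is polynomial.
\end{proof}

\section{The Proofs of Theorems~\ref{t-main} and~\ref{t-dichotomy}}\label{s-proofs}

\begin{proof}[Proof of Theorem~\ref{t-main}]
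Let~$G$ be $(C_4,P_7)$-free. We delete a vertex~$v$ for as long as there is a vertex $u\neq v$ with $N[u]\subseteq N[v]$. This preserves~$\theta$, and~$\theta$ is additive over components. So we may assume that~$G$ is connected and reduced. By Theorem~\ref{t-structure} and Fact~3, we can find in polynomial time at most~$c$ maximal cliques with union~$W$ such that $G\setminus W$ is a cluster graph.

Consider each family~${\cal F}$ of at most~$2c$ maximal cliques of~$G$. Delete the vertices of these cliques, let~$H$ be the remaining graph, and put $U=W\cap V(H)$. This is an instance in the sense of Section~\ref{s-anchored}, and we test it using Lemma~\ref{l-anchored}. If it has a solution, then~${\cal F}$ and the cliques $C\cup Q_C$ cover~$G$. In that case we record $|{\cal F}|$ plus the number of anchors. We claim that the least recorded value is~$\theta(G)$.

Let~${\cal Q}$ be a cover of~$G$ by $\theta(G)$ maximal cliques. If $G\setminus W$ has~$p$ components, then $|{\cal Q}|\leq p+c$. Every member of~${\cal Q}$ meets at most one of these components. Call a component {\em plain} if it meets exactly one member of~${\cal Q}$, which then contains it. If~$p'$ components are not plain, then $|{\cal Q}|\geq p+p'$, so $p'\leq c$.

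Let~${\cal F}$ consist of the members of~${\cal Q}$ that meet no plain component. Then $|{\cal F}|=|{\cal Q}|-(p-p')\leq 2c$. For this family the anchors are exactly the plain components, and the other members of~${\cal Q}$ yield a solution. So the value~$|{\cal Q}|$ is recorded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-dichotomy}]
For $s=3$ the problem is a maximum matching problem. For $t\leq4$ the complement is $P_4$-free and can be coloured in polynomial time~\cite{KKTW01}. The case $s=4$, $t\leq7$ is Theorem~\ref{t-main}.

If $s,t\geq5$, then both~$\overline{C_s}$ and~$\overline{P_t}$ contain a cycle of length at most~$5$. Hardness follows because {\sc Colouring} is \NP-complete for graphs of girth at least~$6$~\cite{EHK98}.

The case $s=4$, $t\geq8$ is due to~\cite{DP18}; we include a short proof for completeness. Take a CNF formula on~$n$ variables in which no clause contains both literals of a variable. Form a clique of clause vertices, a clique of variable vertices and an independent set of~$2n$ literal vertices. Join each literal to its variable and to the clauses containing it.

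The common neighbours of any two non-adjacent vertices form a clique, so the graph is $C_4$-free. An induced path meets each of the two cliques in at most two vertices, which are consecutive. So it contains at most three literals, and the graph is $P_8$-free.

Given a satisfying assignment, we cover the graph with~$2n$ cliques by putting each false literal with its variable and each true literal with its clauses. Conversely, in a cover by~$2n$ cliques, the cliques correspond one-to-one to the literals they contain. For each variable, choose a clique containing it and make the literal of this clique false. The chosen cliques contain no clause, so every clause lies in a clique with a true literal.
\end{proof}

\section{Conclusions}\label{s-con}

We showed that {\sc Clique Cover} on $(C_4,P_t)$-free graphs is polynomial-time solvable for $t\leq7$, which is best possible unless ${\sf P}=\NP$. The proof follows the approach through atoms of~\cite{DMNPR20,GHP19}, with two changes. The atoms come from a reduction rule instead of a decomposition, and they are simplified by deleting cliques instead of single vertices.

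Our constants come from Ramsey's Theorem, so the exponent of the running time is very large, and we have not tried to optimize it. Our method also does not apply to {\sc Colouring} on $(C_4,P_7)$-free graphs, because the reduction rule changes the chromatic number.

Dabrowski and Paulusma~\cite{DP18} observed that {\sc Colouring} has the same complexity on $(2P_2,H)$-free graphs and on $(P_5,H)$-free graphs in all cases known to them. Theorem~\ref{t-main} provides new tests for this pattern.

\begin{oproblem}
Is {\sc Colouring} polynomial-time solvable for $(P_5,\overline{P_6})$-free graphs, or even for $(P_5,\overline{P_7})$-free graphs?
\end{oproblem}

\begin{thebibliography}{99}
\bibitem{CH17} K.~Cameron and C.~T. Ho\`ang. Solving the clique cover problem on (bull, $C_4$)-free graphs. arXiv:1704.00316, 2017.
\bibitem{DMNPR20} K.~K. Dabrowski, T.~Masa\v{r}\'ik, J.~Novotn\'a, D.~Paulusma and P.~Rz\k{a}\.zewski. Clique-width: Harnessing the power of atoms. arXiv:2006.03578, 2020.
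\bibitem{DP18} K.~K. Dabrowski and D.~Paulusma. On colouring $(2P_2,H)$-free and $(P_5,H)$-free graphs. {\em Information Processing Letters} 134, 2018. arXiv:1712.02447.
\bibitem{EHK98} T.~Emden-Weinert, S.~Hougardy and B.~Kreuter. Uniquely colourable graphs and the hardness of colouring graphs of large girth. {\em Combinatorics, Probability and Computing} 7, 1998.
\bibitem{Fa89} M.~Farber. On diameters and radii of bridged graphs. {\em Discrete Mathematics} 73, 1989.
\bibitem{GHP19} S.~Gaspers, S.~Huang and D.~Paulusma. Colouring square-free graphs without long induced paths. {\em Journal of Computer and System Sciences} 106, 2019. arXiv:1805.08270.
\bibitem{GJPS17} P.~A. Golovach, M.~Johnson, D.~Paulusma and J.~Song. A survey on the computational complexity of colouring graphs with forbidden subgraphs. {\em Journal of Graph Theory} 84, 2017.
\bibitem{HL15} C.~T. Ho\`ang and D.~A. Lazzarato. Polynomial-time algorithms for minimum weighted colorings of $(P_5,\overline{P_5})$-free graphs and similar graph classes. {\em Discrete Applied Mathematics} 186, 2015.
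\bibitem{KLM09} M.~Kami\'nski, V.~V. Lozin and M.~Milani\v{c}. Recent developments on graphs of bounded clique-width. {\em Discrete Applied Mathematics} 157, 2009.
\bibitem{KR03} D.~Kobler and U.~Rotics. Edge dominating set and colorings on graphs with fixed clique-width. {\em Discrete Applied Mathematics} 126, 2003.
\bibitem{KKTW01} D.~Kr\'al', J.~Kratochv\'il, Zs.~Tuza and G.~J. Woeginger. Complexity of coloring graphs without forbidden induced subgraphs. {\em Proc. WG 2001}, LNCS 2204.
\bibitem{LR06} V.~V. Lozin and D.~Rautenbach. The tree- and clique-width of bipartite graphs in special classes. {\em Australasian Journal of Combinatorics} 34, 2006.
\bibitem{OS06} S.~Oum and P.~D. Seymour. Approximating clique-width and branch-width. {\em Journal of Combinatorial Theory, Series B} 96, 2006.
\bibitem{Ta85} R.~E. Tarjan. Decomposition by clique separators. {\em Discrete Mathematics} 55, 1985.
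\bibitem{TIAS77} S.~Tsukiyama, M.~Ide, H.~Ariyoshi and I.~Shirakawa. A new algorithm for generating all the maximal independent sets. {\em SIAM Journal on Computing} 6, 1977.
\bibitem{Wa80} S.~Wagon. A bound on the chromatic number of graphs without certain induced subgraphs. {\em Journal of Combinatorial Theory, Series B} 29, 1980.
\end{thebibliography}

\end{document}
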